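# The marginal value of electricity storage at every size, under general prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitar, Khargonekar and Poolla computed the marginal value of storage to a wind producer at zero capacity, for imbalance prices that are constant in time and independent of the wind. We give a pathwise formula for the marginal values of both energy capacity and power rating at positive sizes. It allows time-varying, non-Markov, wind-dependent prices, as well as forecasts, losses and re-optimised contracts. In the concave case the optimal profit is continuously differentiable outside finitely many energy-to-power ratios, which do not depend on the law of the wind or the prices. We also treat these exceptional ratios and remove the density assumption at zero capacity.

## 1. Prior work and what is new

In [1], a wind producer sells a constant forward contract for $N$ periods and pays penalties $\alpha$ for shortfall and $\beta$ for surplus. It owns a lossless store with capacity $b$ and rate limit $r$. Let $J(b,r)$ be its optimal expected profit. Suppose the penalties are constant in time and independent of the wind $\xi$, and that $\xi$ has a joint density. The main theorem of [1] is

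$$
\partial_b^+J(0,r)=(E\alpha+E\beta)\,E\Lambda+E\beta\;P(\xi_{N-1}>x^*), \tag{1}
$$

where $\Lambda$ counts downcrossings of the optimal contract $x^*$. Time-varying and wind-correlated prices are posed there as open problems. The proof uses right differentiability of the optimal contract in $b$, which is not established there and is not needed here.

The strongest related results I know are the following. I worked without a literature search, so attributions and novelty claims are to the best of my knowledge.

- **Zero capacity.** Bose and Bitar [2] express the marginal value in a network with i.i.d. net demand through the variation of nodal prices. Formula (7) below has the same shape as theirs.
- **Deterministic prices.** Horsley and Wrobel [3] and Cruise et al. [4] obtain marginal values at positive capacity from Lagrange multipliers.
- **A fixed operating rule.** Cassandras et al. [5] differentiate the loss of a fluid buffer in its size by counting busy periods with loss. The counting step in Theorem 4 is a version of this idea.
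- **Multistage stochastic programs.** Envelope theorems [6] give sensitivities in terms of optimal dual solutions, with differentiability almost everywhere or under dual uniqueness.

The new results are these.

1. **Theorem 1, the main result,** gives the full gradient of $J$ at positive sizes under general stochastic prices. It is the expectation of a statistic of one optimal trajectory, with no multipliers or conditional expectations. In the concave case, nondifferentiability is confined to an explicit finite set of ratios $b/r$. For lossless stores we determine the possible exceptional ratios exactly.
2. **Theorem 2** gives the right derivative at every capacity, including those ratios, for stores without leakage.
3. **Theorem 3** extends (1) to time-varying, wind-correlated prices, answering the question in [1]. It also covers arbitrary wind laws and corrects the lossy formula stated without proof in [1].
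4. **Theorem 4** extends (1) explicitly to every capacity, without independence of prices and wind.

For general prices and $b>0$, the formulas are evaluated along an optimal policy at that size. I do not claim a closed form for the policy itself.

## 2. Model

Sums run over $k=0,\dots,N-1$, and $\operatorname{med}$ denotes the median of three numbers. Information is any filtration $(\mathcal F_k)$, with $\mathcal F_{-1}$ trivial. Write $E_k=E[\,\cdot\mid\mathcal F_k]$. The wind $\xi_k\in[0,1]$ is adapted.

**Market.** A contract $x$ is chosen from a nonempty compact convex set $X\subset\mathbb R^N$ and earns $p\cdot x$. An imbalance $e$ in period $k$ earns $G_k(e)$. Here $G_k$ is an $\mathcal F_k$-measurable random concave function on $\mathbb R$. It is $L_k$-Lipschitz, and $L_k$ and $G_k(0)$ are integrable. The main example is

$$
G_k(e)=-\alpha_k(-e)^+-\beta_ke^+,\qquad \alpha_k+\beta_k\ge0, \tag{2}
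$$

with arbitrary adapted integrable prices. Prices revealed after period $k$ are covered by replacing them with their conditional expectations given $\mathcal F_k$.

**Store.** Fix a retention factor $\ell\in(0,1]$ and efficiencies $\eta_i,\eta_o\in(0,1]$. The store is *ideal* if all three equal 1. A *policy* for the size $\theta=(b,r)$ is a process $z$ with $z_0=0$ and $z_{k+1}$ measurable for $\mathcal F_k$, such that

$$
0\le z_{k+1}\le b,\qquad v_k:=\ell z_k-z_{k+1}\in[-\eta_ir,\ r/\eta_o].
$$

The store delivers $\phi(v_k)$, where $\phi(v)=\min(\eta_ov,\,v/\eta_i)$. This is the lossy model of [1]. Put

$$
e_k=\xi_k-x_k+\phi(v_k),\qquad Q(x,z)=p\cdot x+\sum G_k(e_k),
$$

$$
V(x,\theta)=\max_zEQ(x,z)\quad(x\in\mathbb R^N),\qquad J(\theta)=\max_{x\in X}V(x,\theta).
$$

Lemma 2 shows that the maxima are attained.

**Hypotheses.** Each result states which of the following it uses.

**(A)** For every $k$ and every $\mathcal F_{k-1}$-measurable $Y$, the function $G_k$ is almost surely differentiable at $\xi_k-Y$.

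**(C)** Either $\eta_i=\eta_o=1$, or every $G_k$ is nondecreasing (as with free curtailment).

For (2), hypothesis (A) holds whenever the conditional law of $\xi_k$ given $\mathcal F_{k-1}$ has no atoms. For differentiable $G_k$ it always holds. Under (C), $Q$ is jointly concave and the constraints are linear in $(z,\theta)$, so $V$ and $J$ are concave.

The model of [1] satisfies both hypotheses. Its store is ideal, its filtration is generated by the wind, and a joint density gives atomless conditional laws. Section 4.5 checks that its contract set can be taken compact.

## 3. Results

### 3.1 The gradient at positive sizes

Define finite subsets of $\mathbb R^2$ by

$$
\mathcal K=\{(0,0),\,(0,1/\eta_o),\,(0,-\eta_i)\},\qquad \mathcal A_N=\{(0,0),(1,0)\},
$$

$$
\mathcal A_k=\mathcal A_N\cup\ell^{-1}(\mathcal A_{k+1}+\mathcal K)\qquad(0\le k<N).
$$

The draws $\kappa\cdot\theta$, for $\kappa\in\mathcal K$, are idling and the two full-rate moves. The levels $a\cdot\theta$, for $a\in\mathcal A_k$, are those from which such moves can land exactly on empty or full.

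Call $\theta\in(0,\infty)^2$ *nonresonant* if $a\mapsto a\cdot\theta$ is injective on every $\mathcal A_k$. This excludes finitely many ratios $b/r$, which depend only on $N,\ell,\eta_i,\eta_o$.

Given a policy, classify its periods as in the table. For nonresonant $\theta$, also define $H_k\in\mathbb R^2$, starting from $H_0=0$.

| Type of period $k$ | Condition | $H_{k+1}$ |
|---|---|---|
| I | $z_{k+1}=a\cdot\theta$ for some $a\in\mathcal A_{k+1}$ | $a$ |
| II | not I, and $v_k=\kappa\cdot\theta$ for some $\kappa\in\mathcal K$ | $\ell H_k-\kappa$ |
| III | neither | $\ell H_k$ |

Let $\pi_k=G_k'(e_k)\phi'(v_k)$ when both derivatives exist, and $\pi_k=0$ otherwise.

**Theorem 1.** Assume (A). Let $\theta$ be nonresonant, let $(x,z)$ be any optimal pair, and set

$$
M=E\sum\pi_k\,(\ell H_k-H_{k+1}). \tag{3}
$$

(a) Under (C), $J$ is continuously differentiable on the nonresonant set, and $\nabla J(\theta)=M$.

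(b) Without (C), $J$ is Lipschitz, and each partial derivative that exists at $\theta$ equals the corresponding coordinate of $M$. In particular, for each $r>0$, formula (3) gives $\partial_bJ$ at almost every $b$.

**The ideal store.** Here $\mathcal A_k=\{0,1\}\times\{-(N-k),\dots,N-k\}$, so every noninteger ratio $b/r$ is nonresonant. Label time $k$ *low* if $z_k=jr$, and *high* if $z_k=b-jr$, for some integer $0\le j\le N-k$. At all other times keep the previous label. The first coordinate of $H_k$ is the indicator of "high", so

$$
\boxed{\ \partial_bJ=E\Big[\sum_{k:\ \text{high}\to\text{low}}\pi_k\;-\sum_{k:\ \text{low}\to\text{high}}\pi_k\Big].\ } \tag{4}
$$

Under (2), the price $\pi_k$ at a switch is $\alpha_k$ if the producer is short and $-\beta_k$ if it is long.

For $b>Nr$, $J$ does not depend on $b$. Hence, under (A), **an ideal store has $J\in C^1$ on $(0,\infty)^2$ away from $b/r\in\{1,\dots,N\}$.** Section 5 shows that all $N$ exceptions occur.

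The intermediate levels in (4) matter. Take linear $G_k$ with slopes $(2,1,10,9)$, and $r<b<2r$. The optimal levels are $(0,\,b-r,\,b,\,b-r,\,0)$, and storage earns $7b+2r$. Formula (4) correctly gives $9-2=7$. Using the times at which the store becomes full and empty would give $9-1=8$.

### 3.2 Every capacity, including resonances

For adapted selling and buying prices $s_k\le c_k$, define

$$
y_N=0,\qquad m_k=\ell E_ky_{k+1},\qquad y_k=\operatorname{med}(s_k,m_k,c_k),\qquad \Psi(s,c)=E\sum(m_k-c_k)^+. \tag{5}
$$

We allow $s_k=-\infty$ and $c_k=+\infty$, but require $s_k^+$ and $(-c_k)^+$ to be integrable.

**Theorem 2.** Assume (C) and $\ell=1$. Assume also that (A) holds or that $X$ is a single point. Let $b\ge0$, $r>0$, and let $(x,z)$ be any optimal pair. Put $R_k(v)=G_k(\xi_k-x_k+\phi(v))$ on $[-\eta_ir,r/\eta_o]$, and $R_k=-\infty$ elsewhere. Let $s_k$ and $c_k$ be the right and left derivatives of $R_k$ at $v_k$. Then

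$$
\partial_b^+J(b,r)=\Psi(s,c).
$$

With leakage, under (A) and (C), the one-sided derivatives at resonances are still determined. By concavity they are the one-sided limits of (3).

### 3.3 Zero capacity, for arbitrary laws

A *unit policy* is a process $h$ with $h_0=0$ and $h_{k+1}\in[0,1]$ measurable for $\mathcal F_k$. For adapted integrable $\lambda$, let

$$
U(\lambda)=\sup_hE\sum\lambda_k\,\phi(\ell h_k-h_{k+1}).
$$

Let $x^0$ be any optimal contract at $b=0$. Let $\mathcal B$ be the set of adapted $\lambda$ such that each $\lambda_k$ is a supergradient of $G_k$ at $\xi_k-x_k^0$. Let

$$
\mathcal S=\Big\{\lambda\in\mathcal B:\ \sum(p_k-E\lambda_k)(x_k-x_k^0)\le0\ \text{ for all }x\in X\Big\}.
$$

**Theorem 3.** Let $r>0$. Suppose that (C) holds, or that each $G_k$ is almost surely differentiable at $\xi_k-x_k^0$. Then $\mathcal S\neq\emptyset$ and

$$
\partial_b^+J(0,r)=\min_{\lambda\in\mathcal S}U(\lambda). \tag{6}
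$$

Under (C), $U(\lambda)=\Psi(\eta_o\lambda,\lambda/\eta_i)$ for $\lambda\in\mathcal B$.

In particular, take the prices (2), $\eta_i=\eta_o=1$, and $P(\xi_k=x_k^0)=0$ for all $k$. Then

$$
\partial_b^+J(0,r)=E\sum(\ell E_k\lambda_{k+1}-\lambda_k)^+, \tag{7}
$$

where $\lambda_k=\alpha_k1_{\{\xi_k<x_k^0\}}-\beta_k1_{\{\xi_k>x_k^0\}}$ and $\lambda_N=0$.

### 3.4 The crossing formula at every capacity

Given a contract $x$, put $w_k=\operatorname{med}(-r,\xi_k-x_k,r)$ and $S_j=\sum_{k<j}w_k$. Let $n_b$ be the largest $n\ge0$ for which there are times $0\le\tau_0<\dots<\tau_n\le N$ with

$$
(-1)^{i-1}(S_{\tau_i}-S_{\tau_{i-1}})>b\qquad(1\le i\le n). \tag{8}
$$

Thus $n_b$ counts alternating swings of $S$ larger than $b$, starting with a rise.

**Theorem 4.** Let the store be ideal and let $\xi$ have a joint density. Let the penalties $\alpha,\beta\ge0$ be integrable and constant in time, with arbitrary dependence on $\xi$. For every $b\ge0$ and $r>0$, and any contract optimal at $(b,r)$,

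$$
\partial_b^+J(b,r)=E\big[\alpha\lfloor n_b/2\rfloor+\beta\lceil n_b/2\rceil\big]. \tag{9}
$$

For $b>0$, the left derivative is given by the same formula with $\ge b$ in (8).

At $b=0$, almost surely, $n_0$ counts the constant-sign runs of $w$ from the first positive run onward. For a constant contract $x^*$ this gives $\lfloor n_0/2\rfloor=\Lambda$ and $\lceil n_0/2\rceil=\Lambda+1_{\{\xi_{N-1}>x^*\}}$. So (1) is the case of (9) with $b=0$ and independent prices.

## 4. Proofs

### 4.1 Preliminaries

A perturbation may be feasible on each path for small step sizes without any one step size working on all paths. The first lemma handles this.

**Lemma 1.** The functions $V$ and $J$ are Lipschitz. Moreover, let $z$ be a policy for $\theta$, and fix $x,\dot x,\dot\theta$ with $\theta+t\dot\theta\in\mathbb R_+^2$ for small $t>0$. Let $\dot z$ be bounded, with $\dot z_0=0$ and $\dot z_{k+1}$ measurable for $\mathcal F_k$. Suppose that on almost every path:

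- $z+t\dot z$ satisfies the constraints of $\theta+t\dot\theta$ for all sufficiently small $t>0$;
- $t\mapsto Q(x+t\dot x,z+t\dot z)$ has right derivative $\Delta$ at $0$.

Then, as $t\downarrow0$,

$$
V(x+t\dot x,\theta+t\dot\theta)\ge EQ(x,z)+tE\Delta+o(t).
$$

*Proof.* For size $\theta'=(b',r')$, the levels reachable from $q\in[0,b']$ form the interval

$$
I(q,\theta')=\big[\max(0,\ell q-r'/\eta_o),\ \min(b',\ell q+\eta_ir')\big],
$$

which contains $\ell q$. Given a process $\tilde z$ with the measurability of a policy, set $\hat z_0=0$ and let $\hat z_{k+1}$ be the projection of $\tilde z_{k+1}$ onto $I(\hat z_k,\theta')$. Then $\hat z$ is a policy for $\theta'$. It equals $\tilde z$ on every path on which $\tilde z$ is feasible.

The projection is Lipschitz in the point and in the endpoints, and $z_{k+1}$ is its own projection onto $I(z_k,\theta)$. Induction therefore gives a deterministic constant $C$, independent of the sizes, with

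$$
\max_k|\hat z_k-z_k|\le C\big(\max_k|\tilde z_k-z_k|+|\theta'-\theta|\big).
$$

Taking $\tilde z=z$ shows that $V$ is Lipschitz in $\theta$. It is Lipschitz in $x$ because the $L_k$ are integrable. Hence $J$ is Lipschitz too.

Now take $\tilde z=z+t\dot z$ and $\theta'=\theta+t\dot\theta$. The quotient $[Q(x+t\dot x,\hat z)-Q(x,z)]/t$ is bounded in absolute value by a constant times $1+\sum L_k$. It tends to $\Delta$ almost surely. Dominated convergence finishes the proof. ∎

**Lemma 2.** The maxima defining $V$ and $J$ are attained.

*Proof.* Fix $x$ and $\theta$. Set $W_N=0$ and

$$
W_k(q)=\max_{q'\in I(q,\theta)}\big\{G_k(\xi_k-x_k+\phi(\ell q-q'))+(E_kW_{k+1})(q')\big\}.
$$

The conditional expectation is taken in the separable Banach space $C[0,b]$. The endpoints of $I$ are continuous, so each $W_k$ is an integrable, $\mathcal F_k$-measurable element of that space. The least maximiser is measurable.

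For $\mathcal F_k$-measurable $Z\in[0,b]$, approximation by simple variables gives $E_k[W_{k+1}(Z)]=(E_kW_{k+1})(Z)$. Backward induction now shows that choosing the least maximiser in each period is optimal. Finally, $V$ is continuous and $X$ is compact. ∎

We use two facts about the period types. They hold for every policy and all $b\ge0$, $r>0$.

**(F1)** If $z_{k+1}=a\cdot\theta$ with $a\in\mathcal A_{k+1}$, and $v_k=\kappa\cdot\theta$ with $\kappa\in\mathcal K$, then $z_k=a'\cdot\theta$ with $a'=(a+\kappa)/\ell\in\mathcal A_k$.

This follows from $\ell z_k=z_{k+1}+v_k$.

**(F2)** Under (A), almost surely $G_k$ is differentiable at $e_k$ in every period of type I or II.

Indeed, in such a period $v_k$ equals one of the finitely many $\mathcal F_{k-1}$-measurable variables $\ell z_k-a\cdot\theta$ or $\kappa\cdot\theta$. For each such variable $v$, apply (A) with $Y=x_k-\phi(v)$.

### 4.2 Proof of Theorem 1

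We construct a differentiable lower bound that touches $J$ at $\theta$, following the idea of Benveniste and Scheinkman [7].

The process $H$ takes finitely many values, and $H_{k+1}$ is $\mathcal F_k$-measurable. Put $D_k=\ell H_k-H_{k+1}$. Nonresonance gives

$$
z_k=a\cdot\theta,\ \ a\in\mathcal A_k\quad\Longrightarrow\quad H_k=a. \tag{10}
$$

This includes $k=0$, since $z_0=0$ and $(0,0)\in\mathcal A_0$. We also have

$$
v_k=\kappa\cdot\theta,\ \ \kappa\in\mathcal K\quad\Longrightarrow\quad D_k=\kappa. \tag{11}
$$

In a period of type II, this is the definition of $H_{k+1}$. In a period of type I, we have $H_{k+1}=a$, while (F1) and (10) give $H_k=(a+\kappa)/\ell$. Type III cannot occur under the premise of (11).

Fix any $\dot\theta\in\mathbb R^2$, and put $\dot x=0$ and $\dot z_k=H_k\cdot\dot\theta$. We check the two conditions of Lemma 1.

*Feasibility.* By (10), a level equal to $0$ stays at $0$, and a level equal to $b$ moves exactly with the capacity. By (11), a draw at a rate limit moves exactly with that limit. All other constraints are strict, so on each path they persist for small $t$.

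*Derivative.* The perturbed draw is $v_k+tD_k\cdot\dot\theta$. If $D_k=0$, the revenue of period $k$ is unchanged. If $D_k\ne0$, the period has type I or II, so $G_k'(e_k)$ exists almost surely by (F2). Also $v_k\ne0$, by (11) with $\kappa=(0,0)$, so $\phi'(v_k)$ exists. In both cases the revenue has derivative $\pi_kD_k\cdot\dot\theta$.

Lemma 1 now gives, for every direction $\dot\theta$,

$$
J(\theta+t\dot\theta)\ge J(\theta)+t\,M\cdot\dot\theta+o(t)\qquad(t\downarrow0). \tag{12}
$$

Applying (12) to both signs of a coordinate direction identifies any partial derivative that exists. Since $J(\cdot,r)$ is Lipschitz and only finitely many $b$ are resonant, (b) follows.

Under (C), let $g$ be any supergradient of $J$ at $\theta$. By (12), $g\cdot\dot\theta\ge M\cdot\dot\theta$ for all $\dot\theta$, so $g=M$. A concave function is differentiable at an interior point where its supergradient is unique, and its gradient is continuous on the set of such points. This proves (a). ∎

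### 4.3 Proof of Theorem 2

**Lemma 3 (the contract can be frozen).** Assume (A) and (C). Let $b\ge0$, $r>0$, and let $x$ be optimal at $\theta$. Then $\partial_b^+J(\theta)=\partial_b^+V(x,\theta)$. If $b>0$, the left derivatives also agree.

*Proof.* We first show that $V(\cdot,\theta)$ is differentiable at $x$, even when $\theta$ is resonant. Take an optimal policy $z$ and a direction $\dot x$. Set $\dot z_0=0$ and

$$
\dot z_{k+1}=\begin{cases}0&\text{in type I},\\ \ell\dot z_k&\text{in type II},\\ \ell\dot z_k-\dot x_k/\phi'(v_k)&\text{in type III}.\end{cases}
$$

Levels equal to $0$ or $b$ do not move. Draws in $\mathcal K\cdot\theta$ do not move either. This is clear in type II, and in type I it follows because (F1) gives $\dot z_k=\dot z_{k+1}=0$.

So on each path, for small $|t|$, the perturbation is feasible and every $e_k$ is affine in $t$. In type III, $e_k$ is constant. In the other types (F2) applies. The realised profit therefore has a two-sided derivative $\Delta$ almost surely.

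Apply Lemma 1 to $\pm(\dot x,\dot z)$ with $\dot\theta=0$. It shows that every supergradient $g$ of $V(\cdot,\theta)$ at $x$ satisfies $g\cdot\dot x=E\Delta$. As $\dot x$ is arbitrary, the supergradient is unique, which proves differentiability.

Now suppress $r$. If $C$ is a Lipschitz constant of $V$, then $\sup_{b'\ge0}\{V(x,b')-C|b-b'|\}$ extends $V$ to a finite concave function on $\mathbb R^{N+1}$. Each one-sided $b$-derivative $\sigma$ in the statement is therefore the last coordinate of a supergradient $(g,\sigma)$ at $(x,b)$.

Necessarily $g=\nabla_xV(x,b)$, so optimality of $x$ gives $g\cdot(x'-x)\le0$ for all $x'\in X$. Hence, for all $b'\ge0$,

$$
V(x,b')\le J(b')\le J(b)+\sigma(b'-b),
$$

with equality at $b'=b$. Let $b'\to b$ from the relevant side. ∎

The next lemma is a standard optimal-switching computation.

**Lemma 4.** For $s,c$ as in (5), let $\rho_k(d)=s_kd$ for $d>0$, $\rho_k(d)=c_kd$ for $d<0$, and $\rho_k(0)=0$. Then, over unit policies,

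$$
\max_hE\sum\rho_k(\ell h_k-h_{k+1})=\Psi(s,c).
$$

The maximum is attained by taking $h_{k+1}=1$ if $m_k>c_k$, $h_{k+1}=0$ if $m_k<s_k$, and $h_{k+1}=\ell h_k$ otherwise.

*Proof.* The bound $|y_k|\le|m_k|+s_k^++(-c_k)^+$ shows inductively that $y_k$ is integrable. Since $s_k\le y_k\le c_k$, we have $\rho_k(d)\le y_kd$. Summation by parts and conditioning give

$$
E\sum y_k(\ell h_k-h_{k+1})=E\sum(m_k-y_k)h_{k+1}\le E\sum(m_k-y_k)^+=\Psi(s,c).
$$

The stated rule gives equality in both inequalities. ∎

*Proof of Theorem 2.* By Lemma 3, or trivially if $X$ is a point, it suffices to prove $\partial_b^+V(x,\theta)=\Psi(s,c)$.

*Lower bound.* Let $h$ be the maximiser in Lemma 4. Then $0\le z+th\le b+t$. The rule never trades at an infinite price, so it never pushes a draw past an active rate limit. Thus $z+th$ is feasible on each path for small $t>0$. The right derivative of the realised profit is $\sum\rho_k(h_k-h_{k+1})$. Lemma 1 gives $\partial_b^+V\ge\Psi$.

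*Upper bound.* We use an exchange argument of the kind familiar from $L^\natural$-convexity [8]. Let $z'$ be any policy for $(b+t,r)$, with draws $v'_k$. Define

$$
\zeta_k=\operatorname{med}(0,\,z_k'-z_k,\,t),\qquad z''=z'-\zeta,\qquad q_k=\zeta_k-\zeta_{k+1}.
$$

According as $z_k'-z_k$ is below $0$, in $[0,t]$, or above $t$, the level $z_k''$ equals $z_k'$, $z_k$, or $z_k'-t$. In each case it lies in $[0,b]$.

Clipping is nondecreasing and 1-Lipschitz, so $q_k$ lies between $0$ and $v_k'-v_k$. Hence $v_k''=v_k'-q_k$ and $v_k+q_k$ both lie between $v_k$ and $v_k'$, and their sum is $v_k+v_k'$. In particular, $z''$ is a policy for $(b,r)$. Concavity gives

$$
R_k(v_k')-R_k(v_k'')\le R_k(v_k+q_k)-R_k(v_k)\le\rho_k(q_k).
$$

Since $\zeta/t$ is a unit policy, Lemma 4 yields

$$
EQ(x,z')\le EQ(x,z'')+t\Psi\le V(x,\theta)+t\Psi.
$$

Maximising over $z'$ gives $\partial_b^+V\le\Psi$. ∎

### 4.4 Proof of Theorem 3

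*Upper bound.* For $\lambda\in\mathcal S$ and any feasible $(x,z)$ at capacity $b>0$,

$$
G_k(e_k)\le G_k(\xi_k-x_k^0)+\lambda_k\big(x_k^0-x_k+\phi(v_k)\big).
$$

Sum and take expectations. The process $z/b$ is a unit policy and $\phi$ is positively homogeneous, so the definition of $\mathcal S$ gives

$$
J(b,r)\le J(0,r)+bU(\lambda). \tag{13}
$$

*Lower bound.* Let $T$ be the convex set of pairs $(d,h)$, where $d$ lies in the cone generated by $X-x^0$ and $h$ is a unit policy. Put

$$
f(\lambda;d,h)=p\cdot d+E\sum\lambda_k\big(\phi(\ell h_k-h_{k+1})-d_k\big).
$$

For small $b$, the contract $x^0+bd$ and the policy $bh$ are feasible. The directional derivative of $G_k$ is a minimum over its supergradients, attained here at an adapted endpoint. Dominated convergence therefore gives

$$
\liminf_{b\downarrow0}\frac{J(b,r)-J(0,r)}b\ge\sup_T\min_{\mathcal B}f. \tag{14}
$$

We claim that the supremum and minimum can be exchanged. In the differentiable case $\mathcal B$ is a single point, so this is trivial.

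Under (C), use the Kneser–Fan theorem [9]. It allows the exchange when $\mathcal B$ is compact and convex, $T$ is convex, and $f$ is convex and lower semicontinuous on $\mathcal B$ and concave on $T$. Here $\mathcal B$ is an order interval in $\prod_kL^1(\mathcal F_k)$, hence convex and weakly compact. The function $f$ is affine and weakly continuous in $\lambda$. It is concave in $(d,h)$ because either $\phi$ is linear or $\lambda\ge0$.

Finally, $\sup_Tf$ equals $U(\lambda)$ on $\mathcal S$ and $+\infty$ elsewhere. The left side of (14) is finite because $J$ is Lipschitz. So $\mathcal S\ne\emptyset$, and (13) and (14) prove (6).

Under (C) we have $\eta_o\lambda_k\le\lambda_k/\eta_i$, and Lemma 4 evaluates $U$. If $\eta_i=\eta_o=1$, then $y=\lambda$ in (5), which gives (7). ∎

### 4.5 Proof of Theorem 4

Fix $x$ and consider the greedy policy $z_{k+1}=\operatorname{med}(0,z_k+w_k,b)$ of [1]. Call period $k$ an *overflow* if $z_k+w_k>b$, and an *underflow* if $z_k+w_k<0$. An overflow has $e_k>0$ and an underflow has $e_k<0$.

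**Step 1: greedy is optimal on every path.** Let $G(e)=-\alpha(-e)^+-\beta e^+$, with the realised prices. Consider the first overflow or underflow at or after period $k$. Set $\mu_k=-\beta$ if it is an overflow, $\mu_k=\alpha$ if it is an underflow, and $\mu_k=0$ if there is none. Set $\mu_N=0$. Every feasible path $z'$ satisfies

$$
\sum G(e_k')=\sum\big[G(\xi_k-x_k+v_k')-\mu_kv_k'\big]+\sum(\mu_{k+1}-\mu_k)z_{k+1}'.
$$

The greedy path maximises every term, over $|v_k'|\le r$ and $z_{k+1}'\in[0,b]$ respectively:

- At an overflow, $G'(e_k)=\mu_k\le\mu_{k+1}$ and $z_{k+1}=b$.
- At an underflow, $G'(e_k)=\mu_k\ge\mu_{k+1}$ and $z_{k+1}=0$.
- Otherwise, $\mu_k=\mu_{k+1}\in[-\beta,\alpha]$, and $v_k=-w_k$ is the point of $[-r,r]$ nearest to the unconstrained maximiser $x_k-\xi_k$.

So $V$ does not depend on the filtration, and we may use the one generated by the wind. Then (A) and (C) hold. By Lemma 3, it suffices to differentiate at fixed $x$.

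**Step 2: the pathwise derivative.** Set $h_0=0$. Let $h_{k+1}=1$ at an overflow, $h_{k+1}=0$ at an underflow, and $h_{k+1}=h_k$ otherwise. By induction, on each path the greedy trajectory for capacity $b+t$ is $z+th$ for small $t>0$.

Each switch of $h$ from 0 to 1 saves $\beta t$, and each switch back saves $\alpha t$. If there are $n$ switches, the right derivative of the realised profit is $\alpha\lfloor n/2\rfloor+\beta\lceil n/2\rceil$.

**Step 3: $n=n_b$.** In a period without overflow, $z_{k+1}\ge z_k+w_k$. So a rise of $S$ by more than $b$ forces an overflow in that time interval. Likewise, a fall by more than $b$ forces an underflow. Hence $n\ge n_b$.

Conversely, suppose $n\ge1$. List the overflows and underflows in time order, and group them into maximal runs of one kind. From the first overflow onward there are $n$ runs. Let $\tau_i$ be one plus the last period of the $i$th run. Let $\tau_0$ be one plus the last underflow period before the first overflow, or $0$ if there is none.

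For odd $i$, the store goes from $0$ to $b$ between $\tau_{i-1}$ and $\tau_i$, with at least one overflow and no underflow. Thus $S_{\tau_i}-S_{\tau_{i-1}}>b$. The case of even $i$ is symmetric. Hence $n\le n_b$.

**Step 4: expectations.** The greedy levels are 1-Lipschitz in $b$, so dominated convergence gives (9). By concavity, $\partial_b^-V(x,b,r)=\lim_{b'\uparrow b}\partial_b^+V(x,b',r)$. This limit replaces $>b$ by $\ge b$ in (8). ∎

**The contract set of [1].** There $x_k\equiv\bar x\in\mathbb R$ and $p_k\equiv\bar p\in[0,E\alpha]$. For $\bar x\ge1$, the greedy store stays empty and $V$ has slope $N(\bar p-E\alpha)\le0$. For $\bar x\le0$, there is no shortfall and the total surplus is

$$
\max\Big\{\sum(\xi_k-\bar x)-b,\ \sum(\xi_k-\bar x-r)^+\Big\}.
$$

This is nonincreasing in $\bar x$, so $V$ is nondecreasing there. Restricting to $\bar x\in[0,1]$ therefore leaves $J$ unchanged.

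## 5. Sharpness and a correction

**All $N$ exceptional ratios occur, even in the model of [1].** Take i.i.d. uniform wind, $\alpha=3$ and $\beta=\bar p=1$. Without storage, the unique optimal contract is $1/2$. Storage changes $V$ by at most $3Nr$. So for small $r$, every optimal contract lies in $(r,1-r)$, whatever $b$ is.

Let $b=jr$ with $1\le j\le N$. With positive probability, $w$ consists of $j$ entries equal to $r$ followed by $N-j$ entries equal to $-r$. On this event the strict swing count is zero, while the non-strict count is positive. The non-strict count is never the smaller of the two, so Theorem 4 gives $\partial_b^-J>\partial_b^+J$. Thus $J$ has a kink at each of $b=r,2r,\dots,Nr$.

**Hypothesis (A) cannot be dropped when the contract is optimised.** Take an ideal store, $N=2$, $\xi=(1,0)$, $\alpha=1$, $\beta=0$, $\bar p=3/4$, $r=1$ and $0\le b<1/2$. A constant contract $\bar x\in[0,1]$ earns

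$$
\tfrac32\bar x-\big(\bar x-\min(b,1-\bar x)\big)^+.
$$

The maximum is at $\bar x=1-b$, so $J=(1+b)/2$ and the marginal value is $1/2$. The formulas of Theorems 1, 2 and 4 would all give integers here.

Theorem 3 still applies. It gives $\lambda_1=1$, $\lambda_0\in[0,1/2]$ and $U=1-\lambda_0$, whose minimum is the correct value $1/2$.

**The lossy formula in [1] needs correcting.** Take constant $\alpha>0$, $\beta=0$, a constant contract, and wind with a joint density. Then $\lambda_k=\alpha1_{\{\xi_k<x^*\}}$. Backward induction in (5), with $s=\eta_o\lambda$ and $c=\lambda/\eta_i$, gives $y_k=\eta_o\lambda_k$. Theorem 3 yields

$$
\partial_b^+J(0,r)=\ell\,\eta_o\,\alpha\,E\Lambda .
$$

The remark on lossy storage in [1] has an extra factor $\eta_i$. That factor should be absent, because any strict surplus fills a sufficiently small store whatever its charging efficiency.

## References

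1. E. Bitar, P. Khargonekar, K. Poolla, *On the marginal value of electricity storage*, arXiv:1612.01617; Systems & Control Letters, 2019.
2. S. Bose, E. Bitar, *Variability and the locational marginal value of energy storage*, IEEE CDC, 2014; *The marginal value of networked energy storage*, arXiv, 2016.
3. A. Horsley, A. Wrobel, *Efficiency rents of pumped-storage plants and their uses for operation and investment decisions*, J. Economic Dynamics and Control, 2002.
4. J. Cruise, L. Flatley, R. Gibbens, S. Zachary, *Control of energy storage with market impact: Lagrangian approach and horizons*, Operations Research, 2019.
5. C. Cassandras, Y. Wardi, B. Melamed, G. Sun, C. Panayiotou, *Perturbation analysis for online control and optimization of stochastic fluid models*, IEEE Trans. Automatic Control, 2002.
6. G. Terça, D. Wozabal, *Envelope theorems for multistage linear stochastic optimization*, Operations Research, 2021; V. Guigues, A. Shapiro, Y. Cheng, *Duality and sensitivity analysis of multistage linear stochastic programs*, European J. Operational Research, 2023.
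7. L. Benveniste, J. Scheinkman, *On the differentiability of the value function in dynamic models of economics*, Econometrica, 1979.
8. K. Murota, *Discrete Convex Analysis*, SIAM, 2003.
9. K. Fan, *Minimax theorems*, Proc. National Academy of Sciences USA, 1953.
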